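# Two conjugacy classes suffice: word maps and topological simplicity for groups of birational transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc and Zimmermann proved that the Cremona groups over an infinite field are topologically simple. We show that, in every dimension $n\ge2$, the product of any two non-trivial conjugacy classes is already dense. The number two is optimal. More generally, we determine exactly which systems of words with constants have dense image. We also extend topological simplicity beyond rational varieties. For every ruled variety $X$, the group $\operatorname{Bir}(X)$ has a smallest non-trivial closed normal subgroup, and this subgroup is topologically simple. It is the whole of $\operatorname{Bir}(X)$ for some varieties that are not stably rational.

## 1. Introduction

Let $\operatorname{Cr}_n(k)$ be the group of birational transformations of $\mathbb P^n$ over a field $k$. It carries the Zariski topology of Demazure and Serre. If $k$ is a local field, it also carries the Euclidean topology of Blanc and Furter [BF].

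### Previous results

Blanc [B1] proved that $\operatorname{Cr}_2(k)$ is topologically simple when $k$ is algebraically closed. Blanc and Zimmermann [BZ] proved this for all $n$ and all infinite $k$, and also for the Euclidean topology when $n\ge2$. Equivalently, every non-trivial conjugacy class *generates* a dense subgroup. To my knowledge this is the strongest previous result of its kind. Its proof takes a limit to obtain one linear map, generates $\operatorname{PGL}_{n+1}(k)$ from that map, and then takes a second limit.

Blanc [B2] later proved topological simplicity for the group of polynomial automorphisms of $\mathbb A^2$ with Jacobian $1$. The topology is necessary in the Cremona case: as an abstract group, $\operatorname{Cr}_2(k)$ is not simple [CL, Lo], and neither is $\operatorname{Cr}_n(\mathbb C)$ for $n\ge3$ [BLZ].

### New results

For a birational map $h$ defined over $k(t)$, write $h\rightsquigarrow f$ if $h$ is a family of birational maps near $t=0$ with value $f$ at $t=0$ (see §2). Write $C(g)$ for the conjugacy class of $g$.

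**Theorem 1.** *Let $k$ be any field, let $n\ge2$, and let $g_1,g_2\in \operatorname{Cr}_n(k)\setminus\{1\}$. For every $f\in\operatorname{Cr}_n(k)$ there are $h_1,h_2\in\operatorname{Cr}_n(k(t))$ with*
$$h_1g_1h_1^{-1}\cdot h_2g_2h_2^{-1}\rightsquigarrow f .$$
*If $k$ is infinite, then $C(g_1)C(g_2)$ is Zariski dense in $\operatorname{Cr}_n(k)$, and no single conjugacy class is dense. If $k$ is local, the same holds for the Euclidean topology.*

This immediately implies both simplicity theorems of [BZ] for $n\ge2$. It is a special case of the following criterion.

Put $G=\operatorname{Cr}_n(k)$, and let $\mathbf F_r$ be the free group on $x_1,\dots,x_r$. A *word* is an element of the free product $G*\mathbf F_r$, and elements of $G$ are called *constants*. A word is *essential* if it is not conjugate to a constant.

A system of words $w=(w_1,\dots,w_s)$ defines a map $w\colon G^r\to G^s$ by substitution. We call the system *non-degenerate* if $u(w_1,\dots,w_s)$ is essential for every essential $u\in G*\mathbf F_s$.

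**Theorem 2.** *Let $n\ge2$ and let $w=(w_1,\dots,w_s)$ be a system of words.*

1. *If $w$ is non-degenerate, then for all $f_1,\dots,f_s\in G$ there is $h\in\operatorname{Cr}_n(k(t))^r$ with $w_j(h)\rightsquigarrow f_j$ for all $j$. This holds over every field $k$.*
2. *If $k$ is infinite, then $w\colon G^r\to G^s$ has Zariski dense image if and only if $w$ is non-degenerate. If $k$ is local, the same holds for the Euclidean topology.*

By Lemma 4.1, the criterion has the following explicit cases.

* A single word has dense image if and only if it is not of the form $uau^{-1}b$ with $a,b\in G$ and $u\in G*\mathbf F_r$.
* In particular, every non-trivial word in $\mathbf F_r$ has dense image. This is the Cremona analogue of Borel's theorem for semisimple groups [Bo]. For example, commutators are dense, and so are $m$-th powers for each $m\ge1$.
* A system without constants has dense image if and only if it is a free basis of the subgroup of $\mathbf F_r$ that it generates. Taking $w_j=x_1^jx_2x_1^{-j}$ shows that any finitely many Cremona transformations are simultaneous limits of mutually conjugate ones.

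Now let $X$ be a geometrically integral $k$-variety. A *ruling* of $X$ is a field $F$ with $k\subset F\subset k(X)$ and $k(X)=F(z)$ for some $z$ transcendental over $F$. We call $X$ *ruled* if it has a ruling. Each ruling gives a subgroup $\operatorname{PSL}_2(F)\subset\operatorname{Bir}(X)$. Let $M(X)$ be the Zariski closure of the subgroup generated by all of these.

**Theorem 3.** *Let $X$ be a ruled variety over an infinite field.*

1. *For each ruling $F$, every non-trivial closed subgroup of $\operatorname{Bir}(X)$ normalised by $\operatorname{PSL}_2(F)$ contains $\operatorname{PSL}_2(F)$.*
2. *The group $M(X)$ is the smallest non-trivial closed normal subgroup of $\operatorname{Bir}(X)$, and it is topologically simple.*

**Theorem 4.** *Let $T$ be a retract rational connected linear algebraic group over a field of characteristic $0$, and let $n\ge\dim T+2$. Then $\operatorname{Bir}(T\times\mathbb P^n)$ is topologically simple for the Zariski topology. In particular, there is a variety $X$ over $\mathbb Q$, not stably rational, such that $\operatorname{Bir}(X)$ is topologically simple.*

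### Methods and credit

The main new tool is an interpolation theorem (Theorem 3.1). It says that one family of Cremona transformations can have arbitrary prescribed limits at the original scale and after zooming in at finitely many points.

Zooming in at one point is the basic construction of [BZ]. The proof of Theorem 3 adapts the idea of degenerating commutators to translations, used for polynomial automorphisms in [B2]. Step 4 in §6 is in the spirit of [MP].

The *non*-density assertions in Theorems 1 and 2 use Xie's semicontinuity theorem for dynamical degrees [X2]. Nothing else in the paper depends on that theorem.

## 2. Families and specialisation

Let $X$ be geometrically integral over $k$. A *family* parametrised by a $k$-variety $A$ is a birational self-map of $A\times X$ over $A$ that restricts to an isomorphism between two open subsets, each surjecting onto $A$. It defines a map $A(k)\to\operatorname{Bir}(X)$. The Zariski topology on $\operatorname{Bir}(X)$ is the finest topology making all these maps continuous.

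We define the Zariski topology on $\operatorname{Bir}(X)^s$ in the same way, using $s$-tuples of families. It is at least as fine as the product topology. Products and inverses of families are families, so word maps are continuous. In particular, translations and inversion are homeomorphisms, and the closure of a (normal) subgroup is a (normal) subgroup.

For a local field $k$, the Euclidean topology makes $\operatorname{Cr}_n(k)$ a topological group [BF, Theorem 3]. It is finer than the Zariski topology, and families induce Euclidean continuous maps [BZ, §2]. In this case we give $\operatorname{Cr}_n(k)^s$ the product topology.

Put $K=k(t)$ and $L=k(X)$, so that $K(X)=L(t)$. Let $v$ be the $t$-adic valuation of $L(t)$, with valuation ring $\mathcal O=L[t]_{(t)}$. For $h\in\operatorname{Bir}(X_K)$ and $f\in\operatorname{Bir}(X)$, define
$$h\rightsquigarrow f\quad\Longleftrightarrow\quad h^*\mathcal O=\mathcal O\ \text{ and }\ h^*\text{ induces } f^*\text{ on }\mathcal O/t\mathcal O=L .$$
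This relation is compatible with products and inverses, and $f\rightsquigarrow f$ for all $f\in\operatorname{Bir}(X)$.

**Lemma 2.1.**

1. *Let $u_1,\dots,u_m$ generate the field $L$ over $k$. If each $h^*u_i$ lies in $\mathcal O$ and has residue $f^*u_i$, then $h\rightsquigarrow f$.*
2. *Let $k$ be infinite, let $Z\subset\operatorname{Bir}(X)^s$ be closed, and let $h_j\rightsquigarrow f_j$ for $1\le j\le s$. If $(h_j(c))_j\in Z$ for all but finitely many $c\in k$, then $(f_j)_j\in Z$. For Cremona groups over local fields, this also holds in the Euclidean topology.*

*Proof.* (1) Since $f^*$ is injective, $h^*$ sends non-zero elements of $k[u_1,\dots,u_m]$ to units of $\mathcal O$. Hence $h^*L\subset\mathcal O$, and the induced map on residues is $f^*$. Since $h^*t=t$, it follows that $h^*\mathcal O\subset\mathcal O$. A discrete valuation ring is a maximal proper subring of its fraction field, so equality holds.

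(2) View $h_j$ as a birational self-map of $\mathbb A^1\times X$. It induces an automorphism of $\mathcal O$, the local ring at the generic point of $\{0\}\times X$. So the $h_j$ are families over an open neighbourhood $U$ of $0$, with $h_j(0)=f_j$. The preimage of $Z$ in $U(k)$ is closed and cofinite, hence equal to $U(k)$. ∎

## 3. The interpolation theorem

In this section $k$ is infinite and $n\ge2$. Put $G=\operatorname{Cr}_n(k)$ and $\widehat G=\operatorname{Cr}_n(K)$. We regard their elements as birational self-maps of $\mathbb A^n$, with coordinates $z_1,\dots,z_n$.

For $\varphi,\psi\in\widehat G$, write
$$\varphi\equiv\psi\quad\Longleftrightarrow\quad\psi^{-1}\varphi\rightsquigarrow1 .$$
This equivalence relation is preserved by left multiplication by $\widehat G$ and by right multiplication by $G$. For $f\in G$, we have $\varphi\equiv\psi f$ if and only if $\psi^{-1}\varphi\rightsquigarrow f$.

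For $p\in k^n$ put $\beta_p(z)=p+tz$. Introduce an extra symbol $*$ and put $\beta_*=\mathrm{id}$. If $g\in G$ is a local isomorphism at $p\in k^n$, then Lemma 2.1(1), applied to $(g(p+tz)-g(p))/t$, gives
$$g\beta_p\equiv\beta_{g(p)}\,D_pg, \tag{3.1}$$
where $D_pg\in\operatorname{GL}_n(k)$ is the derivative.

**Theorem 3.1.** *Let $I$ be a finite set, and let $i\mapsto a_i$ and $i\mapsto b_i$ be injective maps $I\to k^n\cup\{*\}$. For any $(f_i)\in G^I$ there is $h\in\widehat G$ with*
$$h\beta_{a_i}\equiv\beta_{b_i}f_i\qquad\text{for all }i\in I .$$

For the proof we use a larger class of rescalings. A *box* is a map
$$\varphi(z)=(p_1+r_1z_1,\dots,p_n+r_nz_n),\qquad p_j\in K,\ r_j\in K^\times .$$
Its *$j$-th valuation* is the discrete valuation
$$u\longmapsto v\big(u(p_j+r_jz_j)\big)$$
on the one-variable function field $K(z_j)$. All these valuations take the value $1$ at $t$, so distinct ones are inequivalent. A finite family of boxes is *separated* if, for each $j$, their $j$-th valuations are pairwise distinct.

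For $c\in k$, the $j$-th valuation of $\beta_a$ takes the value $1$ at $z_j-c$ if $a$ is a point with $j$-th coordinate $c$. In all other cases, including $a=*$, it takes the value $0$. So for distinct $a_i$, the family $(\beta_{a_i})$ is separated as soon as the points $a_i\ne*$ have pairwise distinct $j$-th coordinates for every $j$.

For $l\ne j$, let $J_{lj}\subset\widehat G$ be the group of maps that change only the coordinate $z_l$, and do so by
$$z_l\longmapsto A(z_j)z_l+B(z_j),\qquad A\in K(z_j)^\times,\ B\in K(z_j).$$

**Lemma 3.2.** *Let $(\varphi_i)$ be a finite family of boxes with pairwise distinct $j$-th valuations, and let $\tau_i\in J_{lj}$. Then there is $\tau\in J_{lj}$ with $\tau\varphi_i\equiv\tau_i\varphi_i$ for all $i$.*

*Proof.* Let $\tau_i$ have coefficients $A_i,B_i$, and let $\tau$ have coefficients $A,B$, to be chosen. Write the components of $\varphi_i$ as $p_{im}+r_{im}z_m$. The map $\varphi_i^{-1}\tau_i^{-1}\tau\varphi_i$ changes only $z_l$, and sends it to
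$$\frac{A}{A_i}\,z_l+\frac{(A-A_i)p_{il}+B-B_i}{r_{il}A_i}, \tag{3.2}$$
where $A,B,A_i,B_i$ are evaluated at $p_{ij}+r_{ij}z_j$.

Let $v_i$ be the $j$-th valuation of $\varphi_i$. By weak approximation for inequivalent valuations, we can choose $A,B\in K(z_j)$ so that all $v_i(A-A_i)$ and $v_i(B-B_i)$ are as large as we like. For a sufficiently good approximation, $A\neq0$ and each expression (3.2) lies in $z_l+t\mathcal O$. Lemma 2.1(1) concludes the proof. ∎

*Proof of Theorem 3.1.*

**Step 1.** *If $(\varphi_i)_{i\in I}$ and $(\psi_i)_{i\in I}$ are separated, there is $h\in\widehat G$ with $h\varphi_i\equiv\psi_i$ for all $i$.*

The $l$-th component of a box can be changed arbitrarily by left multiplication by an element of $J_{lj}$ with coefficients in $K$. Apply Lemma 3.2 successively with $J_{21},\dots,J_{n1}$ to replace components $2,\dots,n$ of each $\varphi_i$ by those of $\psi_i$. The first valuations do not change during this process, so they stay distinct. At the end, the second valuations are those of the $\psi_i$, which are distinct. So we can use $J_{12}$ to replace the first components.

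**Step 2.** For a separated family $(\varphi_i)_{i\in I}$, put
$$\Gamma=\{(f_i)\in G^I:\ \text{some }h\in\widehat G\text{ satisfies }h\varphi_i\equiv\varphi_if_i\text{ for all }i\}.$$
This is a subgroup of $G^I$. By Step 1 it does not depend on the separated family. We claim that it contains $\operatorname{GL}_n(k)^I$.

The group $\operatorname{GL}_n(k)$ is generated by the maps $e\colon z_l\mapsto\lambda z_l+\mu z_j$ with $j\neq l$ and $\lambda\neq0$. Fix such an $e$ and an index $i_0$. Then $\tau_{i_0}=\varphi_{i_0}e\varphi_{i_0}^{-1}$ lies in $J_{lj}$. Apply Lemma 3.2 with this $\tau_{i_0}$ and with $\tau_i=1$ for $i\ne i_0$. It shows that $\Gamma$ contains the tuple with $e$ in position $i_0$ and $1$ elsewhere. This proves the claim.

**Step 3.** *We have $\Gamma=G^I$.*

Fix $f\in G$ and $i_0\in I$. Since $k$ is infinite, we can choose points $p_i\in k^n$ for $i\ne i_0$ such that $f$ is a local isomorphism at each $p_i$, and such that the following two families are both separated:
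$$\varphi_{i_0}=\psi_{i_0}=\mathrm{id},\qquad \varphi_i=\beta_{p_i},\quad\psi_i=\beta_{f(p_i)}\quad(i\neq i_0).$$
We have $f\varphi_{i_0}=\psi_{i_0}f$, and (3.1) gives $f\varphi_i\equiv\psi_iD_{p_i}f$ for $i\ne i_0$.

By Step 1, there is $h$ with $h\psi_i\equiv\varphi_i$ for all $i$. The element $hf$ shows that $\Gamma$ contains a tuple with $f$ in position $i_0$ and linear maps elsewhere. By Step 2, we can replace those linear maps by $1$. The resulting tuples generate $G^I$.

**Step 4.** Choose $\Lambda\in\operatorname{GL}_n(k)$ such that $(\beta_{\Lambda a_i})$ and $(\beta_{\Lambda b_i})$ are both separated, where $\Lambda*=*$. By Steps 1 and 3, there is $h'$ with
$$h'\beta_{\Lambda a_i}\equiv\beta_{\Lambda b_i}\,\Lambda f_i\Lambda^{-1}\qquad\text{for all }i.$$
Since $\Lambda\beta_a=\beta_{\Lambda a}\Lambda$ for every $a$, the element $h=\Lambda^{-1}h'\Lambda$ has the required property. ∎

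## 4. Word maps

### 4.1. Non-degenerate systems

We use the normal form in the free product $G*\mathbf F_r$. Every element is uniquely an alternating product of non-trivial elements of $G$ and of $\mathbf F_r$, called *syllables*. We need two standard consequences.

* If $g\in G\setminus\{1\}$ and $a^{-1}ga\in G$, then $a\in G$.
* A word is essential if and only if it is conjugate to a word of one of the two forms
$$u_1\qquad\text{or}\qquad u_1g_1\cdots u_mg_m,\qquad\quad m\ge1,\ u_i\in\mathbf F_r\setminus\{1\},\ g_i\in G\setminus\{1\}. \tag{4.1}$$

**Lemma 4.1.**

1. *An essential word whose first and last syllables lie in $\mathbf F_r$ is non-degenerate.*
2. *A single word is non-degenerate if and only if it is not of the form $uau^{-1}b$ with $a,b\in G$.*
3. *A system of elements of $\mathbf F_r$ is non-degenerate if and only if it is a free basis of the subgroup it generates.*

*Proof.* (1) Remove mutually inverse first and last syllables from $w$ for as long as at least three syllables remain. This writes the normal form as a concatenation $w=uw_0u^{-1}$, where $w_0$ has odd length. There are two cases.

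* The word $w_0$ is a single syllable. It lies in the torsion-free group $\mathbf F_r$, because $w$ is essential.
* The word $w_0$ has length at least three. Its first and last syllables then lie in the same factor and are not mutually inverse.

In both cases, for $m\ne0$, the word $w^m=uw_0^mu^{-1}$ is essential and has first and last syllables in $\mathbf F_r$. Hence every product $w^{m_1}g_1\cdots w^{m_e}g_e$ with $m_i\ne0$ and $g_i\ne1$ has the second form in (4.1). So substituting $w$ into an essential word of $G*\mathbf F_1$ gives an essential word.

(2) If $w=uau^{-1}b$, then substituting $w$ into the essential word $x_1b^{-1}$ gives a conjugate of a constant. So $w$ is degenerate.

Suppose $w$ is not of this form. Then $w$ is not a constant, so $w=cw'd$ with $c,d\in G$, where $w'$ has first and last syllables in $\mathbf F_r$. The word $w'$ is conjugate to $wd^{-1}c^{-1}$, which is essential by assumption. So $w'$ is non-degenerate by (1). The substitution $x_1\mapsto cx_1d$ is an automorphism of $G*\mathbf F_1$ fixing $G$, so $w$ is non-degenerate too.

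(3) If the substitution homomorphism $\mathbf F_s\to\mathbf F_r$ is injective, it preserves the forms (4.1). Otherwise it sends an essential word to $1$. ∎

### 4.2. Proof of Theorem 2(1)

Put $P=G*\mathbf F_r$. Let $\iota\colon G*\mathbf F_s\to P$ be the substitution $u\mapsto u(w_1,\dots,w_s)$, and let $H$ be its image.

By non-degeneracy, an element of $\ker\iota$ is conjugate to a constant. That constant is $1$, because $\iota$ is the identity on $G$. So $\iota$ is injective, and there is a homomorphism
$$\pi\colon H\to G,\qquad \pi|_G=\mathrm{id},\qquad \pi(w_j)=f_j .$$

**The coset space.** Let $\Omega=P/H$, with base point $o=H$. The group $G$ fixes $o$. We claim that it acts freely on $\Omega\setminus\{o\}$.

Suppose $gaH=aH$ with $g\in G\setminus\{1\}$. Then $a^{-1}ga=\iota(u)$ for some $u$. By non-degeneracy, $u=qg'q^{-1}$ with $g'\in G$. Hence $(a\iota(q))^{-1}g\,(a\iota(q))=g'$. It follows that $a\iota(q)\in G$, so $a\in H$. This proves the claim.

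Choose representatives $\omega_\alpha$ of the $G$-orbits in $\Omega\setminus\{o\}$. By freeness, there is a section $\sigma\colon\Omega\to P$ of the quotient map with $\sigma(o)=1$ and $\sigma(g\omega_\alpha)=g\sigma(\omega_\alpha)$ for all $g\in G$. Define
$$\kappa(a,\omega)=\pi\big(\sigma(a\omega)^{-1}a\,\sigma(\omega)\big)\in G\qquad(a\in P,\ \omega\in\Omega).$$
This satisfies the cocycle identity $\kappa(ab,\omega)=\kappa(a,b\omega)\kappa(b,\omega)$. For $g\in G$ and $\omega\ne o$ we have
$$\kappa(g,o)=g,\qquad\kappa(g,\omega)=1,\qquad\kappa(w_j,o)=f_j . \tag{4.2}$$

Write each $w_j$ as a product of *letters*, meaning constants and symbols $x_i^{\pm1}$. Let $S\subset\Omega$ be the finite set of points $u\cdot o$, where $u$ runs over the terminal segments of these products, including the empty one.

**Realisation when $k$ is infinite.** For each orbit $G\omega_\alpha$ meeting $S$, choose a point $p_\alpha\in k^n$, subject to two conditions:

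* if $g\omega_\alpha\in S$, then $g$ is a local isomorphism at $p_\alpha$;
* the points $g(p_\alpha)$, for $g\omega_\alpha\in S$, are pairwise distinct.

Distinct birational maps differ at a general point. So these are finitely many non-empty open conditions on the tuple $(p_\alpha)$, and such a choice exists.

For $\omega\in S$, define $\Phi_\omega\in\widehat G$ by
$$\Phi_o=1,\qquad\Phi_{g\omega_\alpha}=g\beta_{p_\alpha}.$$
By (3.1), $\Phi_\omega\equiv\beta_{a_\omega}A_\omega$, where $A_\omega\in\operatorname{GL}_n(k)$ and the $a_\omega\in k^n\cup\{*\}$ are pairwise distinct. Each $x_i$ acts injectively on $\Omega$. Theorem 3.1 therefore gives $h_i\in\widehat G$ with
$$h_i\Phi_\omega\equiv\Phi_{x_i\omega}\,\kappa(x_i,\omega)\qquad\text{whenever }\omega,\,x_i\omega\in S .$$

Put $h=(h_1,\dots,h_r)$. For every letter $a$ we then have
$$a(h)\,\Phi_\omega\equiv\Phi_{a\omega}\,\kappa(a,\omega)\qquad\text{whenever }\omega,\,a\omega\in S. \tag{4.3}$$
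For $a=x_i$ this is the choice of $h_i$. For $a=x_i^{-1}$ it follows by inverting that relation, since $\kappa(x_i^{-1},x_i\omega)=\kappa(x_i,\omega)^{-1}$. For a constant $a$, the two sides are equal, by (4.2) and the definition of $\Phi$.

Apply (4.3) to the letters of $w_j$ from right to left, starting at $o$. Since $w_j\cdot o=o$, the cocycle identity gives
$$w_j(h)\,\Phi_o\equiv\Phi_o\,\kappa(w_j,o).$$
This says that $w_j(h)\rightsquigarrow f_j$.

**Finite fields.** Keep $G,\Omega,\kappa$ and $S$, but choose the points $p_\alpha$ and apply Theorem 3.1 over the infinite field $k(\varepsilon)$. This gives $h\in\operatorname{Cr}_n(k(\varepsilon,t))^r$ such that each coordinate of $w_j(h)$ differs from that of $f_j$ by an expression
$$t\,\frac{A(\varepsilon,t,z)}{B(\varepsilon,t,z)},\qquad A,B\in k[\varepsilon,t,z],\quad B(\varepsilon,0,z)\ne0 .$$

The $h_i$ are families over a dense open subset of the $(\varepsilon,t)$-plane. For large $N$, the curve $t=\varepsilon^N$ meets this open subset. Restriction to the curve gives $h'\in\operatorname{Cr}_n(k(\varepsilon))^r$.

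Take $N$ also larger than the $\varepsilon$-adic valuations of all the polynomials $B(\varepsilon,0,z)$. After substituting $t=\varepsilon^N$, each displayed expression has positive $\varepsilon$-adic valuation. By Lemma 2.1(1), $w_j(h')\rightsquigarrow f_j$ at $\varepsilon=0$. ∎

### 4.3. Proof of Theorem 2(2)

We work in either of the two topologies.

Suppose $w$ is non-degenerate. Given $(f_j)\in G^s$, take $h$ as in part (1). For all but finitely many $c\in k$, the value of $w(h)$ at $c$ is $w(h(c))$, which lies in $w(G^r)$. By Lemma 2.1(2), $(f_j)$ lies in the closure of $w(G^r)$.

For the converse we use the first dynamical degree
$$\lambda(f)=\lim_{m\to\infty}(\deg f^m)^{1/m},$$
which is invariant under conjugation. We need the following theorem of Xie [X2, §1.3]; for surfaces see [X1, Theorem 4.3].

> *For a family $(f_p)_{p\in A}$ of dominant rational self-maps of $\mathbb P^n$ over an integral noetherian scheme $A$, the function $p\mapsto\lambda(f_p)$ is lower semicontinuous for the Zariski topology.*

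Apply this to the irreducible components of each parameter variety. It shows that, for every $g\in G$, the conjugation-invariant set
$$Z_g=\{f\in G:\lambda(f)\le\lambda(g)\}$$
is Zariski closed. Hence it is also Euclidean closed when $k$ is local. It is a proper subset of $G$, because the map $(z_2,\,z_1+z_2^d,\,z_3,\dots,z_n)$ has dynamical degree $d$.

Suppose now that $w$ has dense image but is degenerate. Choose an essential $u\in G*\mathbf F_s$ such that $u(w_1,\dots,w_s)$ is conjugate to a constant $g$. The continuous map $u\colon G^s\to G$ sends the dense set $w(G^r)$ into $Z_g$. So $u(G^s)\subset Z_g$.

Let $x_0$ be a new variable. The word $x_0ux_0^{-1}$ also takes all its values in $Z_g$. But it is non-degenerate by Lemma 4.1(1), so its image is dense. This contradicts $Z_g\ne G$. ∎

### 4.4. Proof of Theorem 1

The word $x_1g_1x_1^{-1}x_2g_2x_2^{-1}$ is conjugate to $(x_2^{-1}x_1)\,g_1\,(x_1^{-1}x_2)\,g_2$, so it is essential. By Lemma 4.1(1) it is non-degenerate, and Theorem 2 applies. A single class $C(g)$ is contained in the proper closed set $Z_g$, so it is not dense. ∎

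## 5. Ruled varieties: proof of Theorem 3

Write $L=k(X)=F(z)$. For $a\in F$, let $\tau_a\in\operatorname{PSL}_2(F)$ be the translation $z\mapsto z+a$. Let $N\neq\{1\}$ be a closed subgroup of $\operatorname{Bir}(X)$ normalised by $\operatorname{PSL}_2(F)$.

The group $\operatorname{PSL}_2(F)$ is simple, because $F$ is infinite. So to prove (1), it suffices to find a non-trivial translation in $N$.

**An element commuting with all translations is a translation.** Suppose $g$ commutes with every $\tau_a$. Since $k$ is infinite, the fixed field of $\{\tau_a^*:a\in k\}$ is $F$. Hence $g^*F=F$. The element $g^*z-z$ is fixed by these same translations, so $g^*z=z+b$ with $b\in F$. For $a\in F$, comparing $g^*\tau_a^*z$ with $\tau_a^*g^*z$ gives $g^*a=a$. Thus $g=\tau_b$.

We may therefore assume that some $g\in N$ does not commute with some $\tau_a$. Consider the family over $\mathbb A^1$
$$\gamma=g\,\tau_{t^2a}\,g^{-1}\,\tau_{t^2a}^{-1}.$$
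It takes its values in $N$, and satisfies $\gamma\rightsquigarrow1$ and $\gamma(1)\ne1$.

**The leading term of $\gamma$.** Put
$$m=\min_{u\in L}v(\gamma^*u-u).$$
This is a positive integer. It is even, since $\gamma$ is defined over $k(t^2)$. The formula
$$Du=t^{-m}(\gamma^*u-u)\bmod t$$
defines a non-zero $k$-derivation of $L$.

If $Dz=0$, there is $b\in F$ with $Db\ne0$, and we replace $z$ by $z+b$. This does not change the translations. So we may assume $Dz\ne0$.

Let $y_1,\dots,y_d$ generate $F$ over $k$. Write
$$\gamma^*y_i=y_i+t^mP_i(z,t),\qquad\gamma^*z=z+t^mQ(z,t),$$
where $P_i,Q\in\mathcal O=F[z,t]_{(t)}$ and $Q(z,0)\ne0$. Since $k$ is infinite, we can replace $z$ by $z-c$ for a suitable $c\in k$ so that the $P_i$ and $Q$ are regular at $(z,t)=(0,0)$ and $q=Q(0,0)\in F$ is non-zero.

**Rescaling.** Let $\theta$ be the map $z\mapsto t^mz$ over $F$, and put $\delta=\theta^{-1}\gamma\theta$. Then
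$$\delta^*y_i=y_i+t^mP_i(t^mz,t),\qquad\delta^*z=z+Q(t^mz,t).$$
By Lemma 2.1(1), $\delta\rightsquigarrow\tau_q$.

Since $m$ is even, $\theta(c)\in\operatorname{PSL}_2(F)$ for all $c\in k^\times$. Hence $\delta(c)\in N$ for these $c$. Lemma 2.1(2) gives $\tau_q\in N$, which proves (1).

**Proof of (2).** Conjugation in $\operatorname{Bir}(X)$ permutes the subgroups $\operatorname{PSL}_2(F)$. So $M(X)$ is a non-trivial closed normal subgroup. By (1), every non-trivial closed subgroup normalised by $M(X)$ contains all the $\operatorname{PSL}_2(F)$, and hence contains $M(X)$. This applies both to closed normal subgroups of $\operatorname{Bir}(X)$ and to closed normal subgroups of $M(X)$. ∎

## 6. Non-rational examples: proof of Theorem 4

Retract rationality of $T$ means that there are non-empty open sets $V\subset T$ and $W\subset\mathbb A^N$, and morphisms $e\colon V\to W$ and $\rho\colon W\to V$, with $\rho e=\mathrm{id}_V$. In particular, $T(k)$ is Zariski dense in $T$.

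Put $X=T\times\mathbb A^n$, $F=k(T)$, $d=\dim T$ and $M=M(X)$. By Theorem 3, it suffices to prove $M=\operatorname{Bir}(X)$.

By definition, $M$ contains every *shear* $z_i\mapsto z_i+a$ with $a\in F(z_j:j\ne i)$. Let $\eta\in T(F)$ be the generic point. For $c\in k^n$, put $\eta_c=(\eta,c)\in X(F)$. We say that a map is a local isomorphism at an $F$-point if it is one at the underlying scheme point.

Steps 1 and 2 are relative versions of arguments in [BZ].

**Step 1.** *We have $\operatorname{GL}_n(F)\subset M$.*

The group $\operatorname{SL}_n(F)$ is generated by shears, so it lies in $M$. For $a\in F^\times$, conjugating $\operatorname{diag}(a,a^{-1},1,\dots,1)$ by $z_2\mapsto z_1z_2$ gives $\operatorname{diag}(a,1,\dots,1)$. Since $M$ is normal, the claim follows.

**Step 2.** *If $f\in\operatorname{Bir}(X)$ is a local isomorphism at $\eta_c$ and $f(\eta_c)=\eta_c$ in $X(F)$, then $f\in M$.*

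After conjugating by a translation, we may assume $c=0$. Then $f^*$ is an automorphism of the local ring $F[z]_{(z_1,\dots,z_n)}$ that induces the identity on the residue field $F$. Its linear part in $z$ is therefore an element $A\in\operatorname{GL}_n(F)$.

Put $\theta(y,z)=(y,tz)$. By Lemma 2.1(1), $\theta^{-1}f\theta\rightsquigarrow A$. Hence
$$f\theta^{-1}f^{-1}\theta\rightsquigarrow fA^{-1}.$$
For $t\in k^\times$ the left side lies in $M$, by Step 1 and normality. So $fA^{-1}\in M$ by Lemma 2.1(2), and therefore $f\in M$.

**Step 3.** *For every rational map $\psi\colon\mathbb A^n\dashrightarrow T$, the map $m_\psi(y,z)=(\psi(z)y,z)$ lies in $M$.*

If $\psi$ is defined at $c\in k^n$, then Step 2 gives $m_\psi m_{\psi(c)}^{-1}\in M$. So it suffices to treat constant maps $\psi$.

For $a,a'\in V(k)$, apply the same observation to
$$\psi(z)=\rho\big((1-z_1)e(a)+z_1e(a')\big),$$
at one point with $z_1=0$ and one with $z_1=1$. This gives $m_am_{a'}^{-1}\in M$. Since $T(k)$ is dense, every element of $T(k)$ has the form $aa'^{-1}$ with $a,a'\in V(k)$.

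**Step 4.** For an $F$-point $\xi$ of a $k$-variety, let $k(\xi)\subset F$ be the image of its residue field. Call $\xi=(\varphi,u_1,\dots,u_n)\in X(F)$ *generating* if $k(\xi)=F$.

*For every generating $\xi$, there is $m\in M$ that is a local isomorphism at $\xi$ and satisfies $m(\xi)=\eta_0$.*

We may add to $u_i$ any element of $k(\varphi,u_j:j\ne i)$. To do so, lift that element to the corresponding local ring of $T\times\mathbb A^{n-1}$ and apply the resulting shear, which is a local isomorphism at $\xi$. By Step 1 we may also permute the $u_i$. Both kinds of move preserve generating points.

Write $F=k(b_1,\dots,b_{d+1})$, where $b_1,\dots,b_d$ is a transcendence basis. We first arrange, by induction, that $u_i=b_i$ for all $i\le d+1$.

Suppose $u_1=b_1,\dots,u_i=b_i$ with $0\le i\le d$. Over $k(\varphi,b_1,\dots,b_i)$, the field $F$ has transcendence degree at most $d-i$. It is generated over that field by the remaining $n-i\ge d-i+2$ coordinates. So two of these, say $u_p$ and $u_q$, are algebraic over the field $F'$ generated by $k(\varphi)$ and the other $n-2$ coordinates.

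By the primitive element theorem, $F=F'(u_p+cu_q)$ for some $c\in k$. Replace $u_p$ by $u_p+cu_q$. Now $\varphi$ and the coordinates other than $u_q$ generate $F$, so we can replace $u_q$ by $b_{i+1}$. A permutation completes the induction step.

We now have $k(u_1,\dots,u_n)=F$. Thus $F$ is the residue field of the local ring $R$ of $\mathbb A^n$ at $u=(u_1,\dots,u_n)$.

The map $T(R)\to T(F)$ is surjective. Indeed, density of $T(k)$ gives $T(F)=V(F)\,T(k)$, so it suffices to lift a point $b\in V(F)$. Any lift of $e(b)$ to $R^N$ lies in $W(R)$, because $R$ is local and $W$ is open. Its image under $\rho$ lifts $b$.

Choose $\psi\in T(R)$ with $\psi(u)=\eta\varphi^{-1}$. The map $m_\psi\in M$ is a local isomorphism at $(\varphi,u)$ and sends it to $(\eta,u)$. Since $k(\eta)=F$, shears now make all the $u_i$ zero.

**Step 5.** Let $f\in\operatorname{Bir}(X)$. For a general $c\in k^n$, the map $f$ is a local isomorphism at $\eta_c$, and so $f(\eta_c)$ is generating. Step 4, followed by a translation, gives $m\in M$ such that $mf$ is a local isomorphism at $\eta_c$ and fixes $\eta_c$. By Step 2, $mf\in M$. Hence $f\in M$, and $M=\operatorname{Bir}(X)$.

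**An example.** Let $T$ be the norm one torus of a quintic extension of $\mathbb Q$ whose Galois closure has group $S_5$. It has dimension $4$. It is retract rational [CS] but not stably rational [LB]; see also [E] for both facts. So $T\times\mathbb P^6$ is not stably rational over $\mathbb Q$, and its group of birational transformations is topologically simple. ∎
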